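\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\CRASP}{\ensuremath{\mathsf{C\text{-}RASP}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zb}{\overline{\mathbb{Z}}}
\newcommand{\vty}[1]{\mathbf{#1}}
\newcommand{\WD}{\mathrm{wpc}(\mathbf{Dy})}
\newcommand{\dyck}{\mathcal{D}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\eos}{\texttt{<EOS>}}
\newcommand{\go}[1]{\xrightarrow{#1}}

\title{A Short Decomposition Theory for the\\ Regular Languages in C-RASP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
C-RASP is a logic of prefix counting that is used to predict when transformers length-generalize. Yang et al.\ recently showed that its regular languages are those recognized by iterated wreath products of bounded-depth Dyck monoids, and that membership is decidable in polynomial time. Their proof goes through typed monoids and derived categories, and a second proof of decidability pumps nested counting terms. We give a short, elementary proof of both results. Its main step is to allow counters the values $\pm\infty$ and to choose, among the configurations that behave like a given state, one with as many infinite counters as possible. Every other counter must then sum to zero around each loop at that state. This reduces definability to a linear-algebraic condition on partitions of the minimal automaton. The same condition gives the Dyck decomposition, the algorithm, and the position of the class among the aperiodic monoids.
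\end{abstract}

\section{Introduction}

When can a finite automaton be simulated by counting alone? The question is made precise by \CRASP{} \citep{YC24}, a logic whose only access to the past is to count earlier positions and compare the counts. The answer is sensitive to small changes: $(ab+bbaa)^*$ is definable in \CRASP, and $(ab+aabb)^*$ is not.

Interest in this question comes from transformers. \citet{Huang25} proved length generalization for \CRASP{} languages in an idealized model of learning, and \citet{YCC25} identified the logic with a class of fixed-precision transformers. \citet{AST26} examine how far its predictions hold for trained models. The logic is not easy to analyze, since even emptiness is undecidable \citep{Bounds26}.

\citet{Source} nevertheless determined its regular languages. Their main result (Theorems 14 and 15 there) is that $\CRASP\cap\vty{REG}$ is the wreath product closure $\WD$ of the bounded-depth Dyck monoids, and that membership takes polynomial time. They translate \CRASP{} into the typed monoids of \citet{Krebs08}, and then remove one factor $\Z$ at a time using the derived categories of \citet{Tilson87}. Their Appendix J gives a second argument for decidability, which works on automata and pumps loops at carefully separated rates. It does not treat the Dyck decomposition.

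We prove the whole result in one cycle of three implications. The overall plan is due to \citet{Source}: treat one strongly connected component at a time, separate its states by counters that vanish on loops, find these counters by linear algebra, and send the other counters to infinity. We make three changes.
\begin{itemize}
\item Our criterion refers only to partitions of a component, and not to formulas, terms or categories.
\item Its necessity follows from one extremal choice (Lemma~\ref{lem:complete}). This replaces both the analysis of derived categories and the pumping argument.
\item The Dyck decomposition is built directly from the criterion (Lemma~\ref{lem:construct}), independently of the algorithm.
\end{itemize}
Two ingredients have older relatives. Replacing a pumpable counter by an infinite value goes back to \citet{KM69}. The partition refinement resembles the computation of pro-$p$ closures in free groups \citep{RZ94,MSW01}, with $\mathbb{Q}$ in place of $\Z/p\Z$. No result of these papers, or of \citet{Source}, is used in our proofs.

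\section{Algebraic Preliminaries}

\subsection{Automata and Monoids}

An \emph{automaton} has a finite state set $Q$, a start state $q_0$, transitions $(q,\sigma)\mapsto q\sigma$ for $\sigma\in\Sigma$, and an output map $\lambda\colon Q\to B$. It \emph{computes} the map $w\mapsto\lambda(q_0w)$ on $\Sigma^*$. It is \emph{minimal} if every state is reachable and distinct states $q$ give distinct maps $z\mapsto\lambda(qz)$. We identify a language with its characteristic function. A \emph{component} is a class of mutually reachable states. A path that starts and ends in the same component stays inside it.

A monoid \emph{divides} $N$ if it is a quotient of a submonoid of $N$. A \emph{pseudovariety} is a class of finite monoids closed under division and finite direct products. The syntactic monoid $M(L)$ is the transition monoid of the minimal automaton of $L$, and it divides every monoid that recognizes $L$ \citep{Eilenberg76}.

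\subsection{Wreath Products of Dyck Monoids}

Write $w_{<j}$ for $w_1\cdots w_{j-1}$. The wreath product $M\circ N$ is the set $M^N\times N$ with $(f,n)(f',n')=(m\mapsto f(m)f'(mn),\,nn')$. If a morphism sends each letter $\sigma$ to $(f_\sigma,\eta(\sigma))$, then it sends a word $w$ to $(f_w,\eta(w))$, where
\begin{equation}\label{eq:wreath}
f_w(n)=\prod_{j=1}^{|w|} f_{w_j}\bigl(n\,\eta(w_{<j})\bigr).
\end{equation}

\begin{definition}[Dyck monoids]
Let $\dyck_1=(ab)^*$ and $\dyck_{k+1}=(a\dyck_kb)^*$. The minimal automaton of $\dyck_k$ has states $0,\dots,k$ and a sink $\bot$. The letter $a$ adds $1$, the letter $b$ subtracts $1$, and leaving the range leads to $\bot$. The monoids $M(\dyck_k)$ generate the pseudovariety $\vty{Dy}$, and $\WD$ is the union of the pseudovarieties $\vty{Dy}\circ\dots\circ\vty{Dy}$.
\end{definition}

The wreath product of pseudovarieties is associative \citep{Eilenberg76,Tilson87}. So $\WD$ is the least pseudovariety that contains every $M(\dyck_k)$ and is closed under wreath products. We call a map on $\Sigma^*$ \emph{Dyck-computable} if it factors through a morphism into a monoid of $\WD$. Any function of a Dyck-computable map is again Dyck-computable.

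The next lemma is an instance of the usual wreath product principle \citep{Straubing94}.

\begin{lemma}[Adding a counter]\label{lem:add}
Let $G\colon\Sigma^*\to B$ be Dyck-computable, let $d\colon B\times\Sigma\to\Z$, and let $s,k$ be integers with $|s|<k$. Put
\[
C(w)=s+\sum_{j=1}^{|w|}d\bigl(G(w_{<j}),w_j\bigr)
\]
if all partial sums lie in $[-k,k]$, and $C(w)=\bot$ otherwise. Then $w\mapsto(G(w),C(w))$ is Dyck-computable.
\end{lemma}
\begin{proof}
Write $G(w)=g(\eta(w))$ for a morphism $\eta\colon\Sigma^*\to N\in\WD$. Let $\tau(z)\in M(\dyck_{2k})$ be the action of $a^z$ if $z\ge0$, and of $b^{-z}$ if $z<0$. Send each letter $\sigma$ to $(f_\sigma,\eta(\sigma))\in M(\dyck_{2k})\circ N$, where $f_\sigma(n)=\tau(d(g(n),\sigma))$. By \eqref{eq:wreath}, $f_w(1)$ maps the state $s+k$ to $C(w)+k$, or to $\bot$ if $C(w)=\bot$.
\end{proof}

\section{Characterization of \CRASP{} by Counters}

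The formulas of \CRASP{} are
\[
\phi::=\sigma\mid\lnot\phi\mid\phi\land\phi\mid\textstyle\sum_j\alpha_j\,\#[\phi_j]\ge k
\qquad(\sigma\in\Sigma,\ \ \alpha_j,k\in\Z).
\]
The atom $\sigma$ tests the current letter, and $\#[\phi]$ counts the positions satisfying $\phi$ up to and including the current one. As in \citet{Source}, a formula accepts $w$ if it holds at the last position of $w\eos$, where $\eos\notin\Sigma$.

We evaluate formulas from left to right with the following machine. A \emph{threshold function} on $\Z^m$ is one that, for some $K$, depends only on the clipped values $\max(-K,\min(K,x_i))$. In particular it has finite range.

\begin{definition}[Cascade]
A \emph{cascade} with $m$ counters consists of threshold functions $d_{i,\sigma}\colon\Z^{i-1}\to\Z$, for $1\le i\le m$ and $\sigma\in\Sigma$, and a threshold function $\out\colon\Z^m\to B$. A letter acts on a configuration $x\in\Z^m$ by
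\[
(x\cdot\sigma)_i=x_i+d_{i,\sigma}(x_1,\dots,x_{i-1}).
\]
The cascade \emph{computes} the map $w\mapsto\out(0\cdot w)$.
\end{definition}

The next two propositions are routine translations. Their proofs are in Appendix~\ref{app:cascades}.

\begin{proposition}\label{prop:logic}
A language is in \CRASP{} if and only if a cascade computes it.
\end{proposition}

\begin{proposition}\label{prop:dyck}
Every Dyck-computable map is computed by a cascade.
\end{proposition}

A cascade is an iterated typed wreath product of $\Z$ written in coordinates (Appendix~\ref{app:typed}). Proposition~\ref{prop:logic} is therefore the language form of Theorem 11 of \citet{Source}.

\section{Decomposition Theory for Regular Languages in \CRASP}

Suppose a run is inside a component, and we know its state only up to an equivalence $\sim$. A new counter can choose its increment from the current class and the current letter. We ask whether such a counter can be a function of the state that tells us something new.

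\subsection{Potentials}

An \emph{edge} of a component $W$ is a pair $(q,\sigma)$ with $q\in W$ and $q\sigma\in W$.

\begin{definition}[Potential; rigid; separable]
Let $\sim$ be any equivalence on $W$, with classes $[q]$. A \emph{$\sim$-potential} is a map $h\colon W\to\Z$ such that
\begin{equation}\label{eq:potential}
h(p\sigma)-h(p)=h(q\sigma)-h(q)\qquad\text{for all edges $(p,\sigma),(q,\sigma)$ with $p\sim q$.}
\end{equation}
Equivalently, there are \emph{increments} $c\colon(W/{\sim})\times\Sigma\to\Z$ with $h(q\sigma)-h(q)=c([q],\sigma)$ on every edge. The equivalence is \emph{rigid} if every $\sim$-potential is constant on each class. The component is \emph{separable} if equality is its only rigid equivalence.
\end{definition}

\subsection{Two Examples}

Apart from a sink, the minimal automata of the two languages in the introduction each have one component:
\begin{align*}
(ab+bbaa)^*&:\qquad 0\go{a}1\go{b}0,\qquad 0\go{b}2\go{b}3\go{a}4\go{a}0;\\
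(ab+aabb)^*&:\qquad 0\go{a}1\go{b}0,\qquad 1\go{a}2\go{b}3\go{b}0.
\end{align*}
Start from the equivalence with one class. In both cases, up to scaling and adding a constant, the only nonconstant potential counts $a$ as $+1$ and $b$ as $-1$.

In the first automaton it takes the values $0,1,-1,-2,-1$, so only $2$ and $4$ remain equivalent. These states have no edges with a common letter. Every map is now a potential, and a second counter separates them.

In the second automaton it takes the values $0,1,2,1$, so only $1$ and $3$ remain equivalent. Both go to $0$ on $b$, and \eqref{eq:potential} forces $h(1)=h(3)$. We have reached a rigid equivalence other than equality. We show next that this rules out every cascade, including those with unbounded counters.

\subsection{Completeness via Infinite Counters}

\begin{lemma}[Completeness]\label{lem:complete}
If a cascade and a minimal automaton compute the same map, then every component of the automaton is separable.
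\end{lemma}
\begin{proof}
Let the counters range over $\Zb=\Z\cup\{-\infty,+\infty\}$, where $\pm\infty$ is clipped to $\pm K$ and is unchanged by adding an integer. Every sequence in $\Zb^m$ has a convergent subsequence, that is, one in which each coordinate is eventually constant or tends to $+\infty$ or to $-\infty$. Along a convergent sequence, a threshold function eventually equals its value at the limit. Hence $x^{(n)}\to x$ implies $x^{(n)}\cdot z\to x\cdot z$ for each word $z$, and so $\out(x^{(n)}\cdot z)=\out(x\cdot z)$ for large $n$.

For each state $q$, consider the configurations that behave like $q$:
\[
X_q=\{x\in\Zb^m:\ \out(x\cdot z)=\lambda(qz)\text{ for all }z\in\Sigma^*\}.
\]
We have $X_q\cdot w\subseteq X_{qw}$ and $0\in X_{q_0}$. By minimality, the sets $X_q$ are nonempty and pairwise disjoint. By the previous paragraph, they are closed under limits.

Let $\sim$ be a rigid equivalence on a component $W$, and fix $r\in W$. \emph{Choose $x\in X_r$ with as many infinite coordinates as possible.} We claim that, for words $w$ with $rw\in W$, the coordinate $(x\cdot w)_i$ depends only on the class $[rw]$.

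We use induction on $i$. If $x_i$ is infinite, it never changes, so assume it is finite. By induction, when $\sigma$ is read after such a word $w$, the increment of counter $i$ has the form $c([rw],\sigma)$. Give each edge $(q,\sigma)$ the weight $c([q],\sigma)$. Then $(x\cdot w)_i-x_i$ is the weight of the path from $r$ labelled $w$.

Every loop $u$ at $r$ has weight zero. Otherwise the configurations $x\cdot u^n\in X_r$ keep all infinite coordinates of $x$, while their $i$th coordinate tends to $\pm\infty$. The limit of a convergent subsequence then lies in $X_r$ and has more infinite coordinates than $x$.

Any two paths from $r$ to a state $q\in W$ extend to loops by the same return path, so they have the same weight $h(q)$. On each edge, $h(q\sigma)-h(q)=c([q],\sigma)$. Thus $h$ is a $\sim$-potential, and by rigidity it is constant on classes. Since $(x\cdot w)_i=x_i+h(rw)$, the claim follows.

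Finally let $p\sim q$, and pick words with $rv=p$ and $rw=q$. By the claim, $x\cdot v=x\cdot w$. This configuration lies in $X_p\cap X_q$, so $p=q$.
\end{proof}

\subsection{Decomposition into Dyck Monoids}

\begin{lemma}[Construction]\label{lem:construct}
If every component of a minimal automaton is separable, then the map it computes is Dyck-computable.
\end{lemma}
\begin{proof}
List the components as $W_1,\dots,W_\ell$ so that no transition leads to an earlier one. Then $q_0\in W_1$. Let $S_j(w)=q_0w$ if this state is in $W_1\cup\dots\cup W_j$, and $S_j(w)=*$ otherwise. We show by induction that $S_j$ is Dyck-computable. This suffices because $S_\ell(w)=q_0w$. The map $S_0$ is constant.

For the step, put $P=W_1\cup\dots\cup W_{j-1}$ and $W=W_j$. An \emph{observer} for an equivalence $\sim$ on $W$ is a Dyck-computable map $G\colon\Sigma^*\to P\sqcup(W/{\sim})$ such that
\[
G(w)=q_0w\ \text{ if }q_0w\in P,\qquad G(w)=[q_0w]\ \text{ if }q_0w\in W.
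\]
Nothing is required of other words. Reading $*$ as $W$ makes $S_{j-1}$ an observer for the equivalence with one class. Among the equivalences that have an observer, choose $\sim$ with the most classes, and let $G$ be an observer for it.

\emph{The equivalence $\sim$ is rigid.} Let $h$ be a $\sim$-potential with increments $c$, and extend $h$ by $0$ outside $W$. Apply Lemma~\ref{lem:add} to $G$ with $s=h(q_0)$, $k=1+\max|h|$, and
\[
d(q,\sigma)=h(q\sigma)\quad(q\in P),\qquad d([q],\sigma)=c([q],\sigma)\quad(q\in W).
\]
If $q_0w\in P\cup W$, then each step of the run either starts in $P$, where $h$ vanishes, or follows an edge of $W$. So the partial sum after each prefix $u$ is $h(q_0u)$, and $C(w)=h(q_0w)$. The pair $(G,C)$ therefore yields an observer for the equivalence ``$p\sim q$ and $h(p)=h(q)$''. By the choice of $\sim$, the potential $h$ is constant on classes.

\emph{Detecting the exit.} As $W$ is separable, $\sim$ is equality. So $G$ takes values in $P\cup W$ and gives the true state until the run leaves this set. Apply Lemma~\ref{lem:add} to $G$ with $s=0$ and $k=1$, where $d(q,\sigma)=1$ if $q\sigma\notin P\cup W$ and $d(q,\sigma)=0$ otherwise. This counter first moves exactly when the run leaves $P\cup W$, and it never returns to $0$. Thus $C(w)=0$ if and only if $q_0w\in P\cup W$, and $(G,C)$ determines $S_j$.
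\end{proof}

\subsection{Decision Procedure}

\begin{lemma}\label{lem:decide}
Separability of a component $W$ is decidable in time polynomial in $|W|$ and $|\Sigma|$.
\end{lemma}
\begin{proof}
Start with the equivalence $\sim$ that has one class. Compute a basis of the rational solutions of \eqref{eq:potential}, and split the classes according to the values of the basis vectors. Repeat until no class splits. Every rational solution is a rational multiple of an integer one. So two equivalent states stay together exactly when all $\sim$-potentials agree on them, and the final equivalence is rigid.

Every rigid equivalence $\approx$ remains contained in $\sim$ throughout. Indeed, if ${\approx}\subseteq{\sim}$, then each $\sim$-potential is a $\approx$-potential and hence is constant on $\approx$-classes. So $W$ is separable if and only if the final equivalence is equality.

There are at most $|W|$ rounds. Each solves at most $|\Sigma||W|^2$ equations in $|W|$ unknowns, with integer coefficients in $[-2,2]$. Gaussian elimination does this in polynomial time \citep{Edmonds67}.
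\end{proof}

\subsection{Algebraic Characterization}

Lemma~\ref{lem:complete}, Lemma~\ref{lem:construct} and Proposition~\ref{prop:dyck} give, in this order, the implications (a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(a) below.

\begin{thm}\label{thm:cycle}
For a minimal automaton computing $F$, the following are equivalent:
\begin{enumerate}
\item[(a)] a cascade computes $F$;
\item[(b)] every component is separable;
\item[(c)] $F$ is Dyck-computable.
\end{enumerate}
\end{thm}

The main results of \citet{Source} follow.

\begin{thm}\label{thm:main}
$\CRASP\cap\vty{REG}=\WD$. That is, a regular language $L$ is in \CRASP{} if and only if $M(L)\in\WD$.
\end{thm}
\begin{proof}
Apply Theorem~\ref{thm:cycle} to the minimal automaton of $L$. By Proposition~\ref{prop:logic}, (a) says that $L\in\CRASP$. Condition (c) says that a monoid in $\WD$ recognizes $L$, which means that $M(L)\in\WD$.
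\end{proof}

\begin{thm}\label{thm:poly}
Membership in $\CRASP\cap\vty{REG}$ is decidable in polynomial time, both for a language given by a DFA and for a monoid $M$ given by its multiplication table.
\end{thm}
\begin{proof}
Given a DFA, minimize it and apply Lemma~\ref{lem:decide} to each component.

Given $M$, do the same with its \emph{Cayley automaton}, which has $Q=\Sigma=M$, start state $1$, transitions by right multiplication, and the identity as output map. This automaton is minimal and computes the evaluation morphism $M^*\to M$. If evaluation factors through a morphism $\eta\colon M^*\to N$, then $M$ is a quotient of $\eta(M^*)$ and so divides $N$. Hence (c) holds if and only if $M\in\WD$.
\end{proof}

The criterion also gives the hierarchy of \citet{Source}. Let $\vty{R}$ and $\vty{A}$ be the $\mathcal{R}$-trivial and the aperiodic monoids. Let $\vty{R}^\omega$ be the finite monoids satisfying $(xy^\omega)^\omega x=(xy^\omega)^\omega$, where $z^\omega$ is the idempotent power of $z$. Appendix~\ref{app:hierarchy} proves the following.

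\begin{thm}\label{thm:hierarchy}
$\vty{R}\subsetneq\CRASP\cap\vty{REG}\subsetneq\vty{R}^\omega\subsetneq\vty{A}\subsetneq\vty{REG}$.
\end{thm}

\section{Conclusion}

A regular language lies outside \CRASP{} exactly when some component of its minimal automaton has a rigid equivalence other than equality. Such an equivalence can be found by linear algebra, and a configuration with the most infinite counters shows that no program overcomes it. When there is none, the potentials are themselves the bounded counters of a Dyck decomposition.

\appendix

\section{FAQ}

\begin{enumerate}
\item \emph{Why are no pumping constants needed?}

On actual words, a loop that makes one counter large may bring another back to its threshold, and it may also change the increments of later counters. A pumping proof has to control all of this at once. In $\Zb^m$ an infinite counter cannot come back, so the number of infinite counters never decreases.

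\item \emph{The configuration chosen in Lemma~\ref{lem:complete} need not be reachable. Why may it be used?}

The proof needs only that it lies in $X_r$. Membership in $X_r$ is a conjunction of conditions, one for each suffix $z$, and each condition separately passes to limits.
\end{enumerate}

\section{Cascades}\label{app:cascades}

\subsection{Proof of Proposition~\ref{prop:logic}}

\emph{From formulas to cascades.} List the comparisons in a formula $\phi$ as $t_1\ge k_1,\dots,t_m\ge k_m$, with inner ones before outer ones. Let $x_i(w)$ be the value of $t_i$ at the last position of $w$, with $x_i(\epsilon)=0$. We show by induction on $i$ that, for each $\sigma\in\Sigma\cup\{\eos\}$:
\begin{enumerate}
\item[(i)] $x_i(w\sigma)-x_i(w)$ is a threshold function $d_{i,\sigma}$ of $x_1(w),\dots,x_{i-1}(w)$;
\item[(ii)] the truth of $t_i\ge k_i$ at the end of $w\sigma$ is a threshold function of $x_1(w),\dots,x_i(w)$.
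\end{enumerate}
If $t_i=\sum_j\alpha_j\#[\phi_j]$, the difference in (i) is the sum of those $\alpha_j$ for which $\phi_j$ holds at the end of $w\sigma$. Each $\phi_j$ is a Boolean combination of letters and earlier comparisons, so (i) follows from (ii) for smaller indices. The comparison in (ii) is $x_i(w)+d_{i,\sigma}\ge k_i$, and $d_{i,\sigma}$ has finite range, so (ii) follows from (i). Now (i) defines the counters, and (ii) with $\sigma=\eos$ shows that acceptance by $\phi$ is a threshold function of them.

\emph{From cascades to formulas.} Put $d_{i,\eos}=0$, and note that $\eos$ is detected by $\lnot\bigvee_{\sigma\in\Sigma}\sigma$. We show by induction on $i$ that, for every $k$, some formula says ``counter $i$ is at least $k$ just before the current position''. The increment of counter $i$ is determined by the current letter and finitely many such statements about earlier counters. So for each of its finitely many values $e$, some formula $\delta_e$ says that the current increment is $e$. The term $t=\sum_e e\,\#[\delta_e]$ is the value of counter $i$ just after the current position. The required formula is $\bigvee_e(\delta_e\land t\ge k+e)$. At the last position of $w\eos$, finitely many of these formulas determine $\out(0\cdot w)$. \qed

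\subsection{Proof of Proposition~\ref{prop:dyck}}

Let $\vty{C}$ be the class of finite monoids $N$ such that every morphism $\Sigma^*\to N$, over every finite alphabet, is computed by a cascade. Since we may apply any function to the output, it suffices to show $\WD\subseteq\vty{C}$. Cascades can run side by side, and a morphism from $\Sigma^*$ into a quotient of a monoid lifts to that monoid. So $\vty{C}$ is a pseudovariety.

\emph{Dyck monoids.} Consider a morphism into $M(\dyck_k)$. Each letter $\sigma$ acts as a translation $j\mapsto j+e_\sigma$ on some set $I_\sigma\subseteq\{0,\dots,k\}$, and sends all other states to $\bot$. Let a first counter $x$ add $e_\sigma$ on reading $\sigma$. For each $j\in\{0,\dots,k\}$, let a counter $y_j$ add $1$ on reading $\sigma$ if $j+x\notin I_\sigma$. The word read so far sends $j$ to $j+x\in\{0,\dots,k\}$ if $y_j=0$, and to $\bot$ otherwise. The increments and the output are threshold functions with $K=k+1$. Hence $M(\dyck_k)\in\vty{C}$.

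\emph{Wreath products.} Let $M,N\in\vty{C}$, and consider a morphism $w\mapsto(f_w,\eta(w))$ into $M\circ N$. By \eqref{eq:wreath}, for each $n\in N$ the value $f_w(n)$ is the image of the annotated word $(\eta(w_{<j}),w_j)_{j\le|w|}$ under a morphism $(N\times\Sigma)^*\to M$. Take a cascade for $\eta$, and append a cascade for each of these $|N|$ morphisms. The appended cascades obtain the annotation $\eta(w_{<j})$ as a threshold function of the earlier counters. The result is a cascade computing $(f_w,\eta(w))$, so $M\circ N\in\vty{C}$. \qed

\subsection{Relation to Typed Monoids}\label{app:typed}

This subsection is not used elsewhere. Equip $\Z$ with any finite set of units and with the types generated by finitely many half-lines. Let $T_1$ be such a typed monoid, and let $T_{m+1}$ be a typed wreath product of $T_m$ with another one \citep[Definition 10]{Source}. We check that the languages recognized by the various $T_m$ are those computed by cascades.

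Give $(f,n)\in T_{m+1}$ the coordinates $n$ followed by the coordinates of $f(0)\in T_m$. The types are threshold predicates of the coordinates, and every such predicate is a type for suitable half-lines. The units are the pairs $(f,n)$ in which $n$ is a unit of $\Z$ and $f$ is a type-respecting function into the units of $T_m$. Such an $f$ is a threshold function, and every threshold function is type-respecting for suitable constants.

Now send each letter to a unit. By \eqref{eq:wreath}, the first coordinate of the image of $w$ is a counter whose increments depend only on the letter. The other coordinates come from a morphism into $T_m$ that sends letters to units, applied to $w$ annotated with the clipped values of this counter. Likewise, a cascade with $m+1$ counters is exactly such a first counter followed by a cascade with $m$ counters that reads the annotated word. Induction on $m$, over all alphabets, identifies coordinates with counters in both directions.

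\section{Proof of Theorem~\ref{thm:hierarchy}}\label{app:hierarchy}

We use that $M\in\WD$ if and only if every component of its Cayley automaton is separable, as shown in the proof of Theorem~\ref{thm:poly}. The separating examples $\dyck_1$ and $(ab+bba)^*$ are those of \citet{Source}.

\paragraph{$\vty{R}\subsetneq\WD$.} The components of the Cayley automaton are the $\mathcal{R}$-classes, and a singleton is separable. The monoid $M(\dyck_1)$ is not $\mathcal{R}$-trivial, because $aba=a\ne ab$ in it.

\paragraph{$\WD\subseteq\vty{R}^\omega$.} Let $x,y\in M\in\WD$, and put $e=y^\omega$ and $f=(xe)^\omega=(xe)^n$ with $n\ge1$. In the Cayley automaton, reading the two letters $x,e$ alternately $n$ times is a loop at $f$. Let $S$ be the set of states on this loop. On the component of $f$, let $\sim$ have the class $S$ and otherwise only singletons.

Take a $\sim$-potential with increments $c$. Since $fe=f$, we have $c(S,e)=0$. Summing around the loop gives $n\,c(S,x)=0$. So the potential is constant on $S$, and $\sim$ is rigid. Separability gives $S=\{f\}$, and hence $fx=f$, which is the required identity.

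\paragraph{$\WD\ne\vty{R}^\omega$.} Apart from its sink, the minimal automaton of $L=(ab+bba)^*$ is
\[
0\go{a}1\go{b}0,\qquad 0\go{b}2\go{b}3\go{a}0.
\]
For the equivalence with one class, the two loops give $c(a)+c(b)=c(a)+2c(b)=0$. All potentials are therefore constant, the equivalence is rigid, and $M(L)\notin\WD$.

The elements of $M(L)$ are partial injections of $\{0,1,2,3\}$. The only moves between two-element sets are
\[
\{1,2\}\go{b}\{0,3\}\go{a}\{0,1\}\go{b}\{0,2\}\go{b}\{2,3\}.
\]
These moves form no cycle, so no element of $M(L)$ has a cycle of length at least $2$. Hence each $z^\omega$ is the identity restricted to the fixed points of $z$. It follows that $xy^\omega$ is a restriction of $x$, and that $(xy^\omega)^\omega$ is the identity on a set of points fixed by $x$. Thus $(xy^\omega)^\omega x=(xy^\omega)^\omega$, and $M(L)\in\vty{R}^\omega$.

\paragraph{$\vty{R}^\omega\subsetneq\vty{A}\subsetneq\vty{REG}$.} Setting $y=1$ in the identity gives $x^\omega x=x^\omega$, which is aperiodicity. The monoid $\{1,a,b\}$ with $za=a$ and $zb=b$ for all $z$ is aperiodic, but in it $(ab^\omega)^\omega a=a$ and $(ab^\omega)^\omega=b$. Finally, $\Z/2\Z$ is not aperiodic. \qed

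\end{document}
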